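\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\newcommand{\ori}{\operatorname{\circlearrowleft}}
\newcommand{\crs}{\operatorname{cr}}
\newcommand{\eps}{\varepsilon}

\title{Counting orientations of good covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\'Agoston, Dam\'asdi, Keszegh and P\'alv\"olgyi defined an orientation on the triples of a planar good cover with pairwise intersecting members, and asked how many total 3-orders on $n$ elements arise from good covers and from their special cases. We show that for good covers the answer is $2^{n^{14/9+o(1)}}$. For Y-shapes it is $2^{n^{4/3+o(1)}}$, and for convex sets it is $2^{n(\log n)^{1+o(1)}}$. Hence almost no 3-order of a good cover can be realized by Y-shapes, by convex sets or by points, and almost no abstract order type can be realized by a good cover.

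The exponent $14/9$ comes from applying the Szemer\'edi--Trotter exponent twice. One of our tools is that $n$ topological trees, any two meeting at most once and no three at a point, have $O(n^{4/3+\eps})$ tangencies, however many leaves they have.
\end{abstract}

\section{Introduction}

A \emph{total 3-order} is an alternating map $\ori$ from the ordered triples of distinct elements of a set to $\{+1,-1\}$ such that $\ori(ABD)=\ori(BCD)=\ori(CAD)=1$ forces $\ori(ABC)=1$. The basic example is the order type of a planar point set in general position. On $n$ labeled elements there are $2^{\Theta(n\log n)}$ order types of points \cite{GP}, there are $2^{\Theta(n^2)}$ abstract order types, also called CC systems \cite{Knuth}, and there are $2^{\Theta(n^3)}$ total 3-orders altogether \cite{Knuth,BFSSS}.

A \emph{good cover} is a family of compact planar sets in which every non-empty intersection of members is contractible. Suppose that any two members intersect and no three do. Then any three members $A,B,C$ surround a hole, and we let $\ori(ABC)=1$ if they follow each other counterclockwise around it, and $\ori(ABC)=-1$ otherwise. \'Agoston, Dam\'asdi, Keszegh and P\'alv\"olgyi proved that this is a total 3-order, first for convex sets \cite{convex} and then in general \cite{GC}. They also showed that every such 3-order is realized by topological trees that pairwise meet exactly once, and that some order type of points has no such realization. An intermediate class in their proof is that of \emph{Y-shapes}. Here each tree has three leaves, and at the common point of two trees either they cross or one of them ends. A curve counts as a Y-shape, as one can add a short branch to it.

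Let $g(n)$, $y(n)$ and $c(n)$ denote the number of total 3-orders on $n$ labeled elements realizable by good covers, by Y-shapes and by convex sets, respectively. Finding the growth rate of these classes is posed as a problem in \cite[Section~7]{GC}. Lines show that each of the three numbers is at least $(n-1)!$, the T-shapes of \cite{GC} give about $(n!)^2$, and counting plane graphs gives the upper bound $2^{O(n^2)}$. We are not aware of better previous bounds. Our main result shows that good covers behave neither like points nor like abstract order types.

\begin{thm}\label{thm:main}
For every $\eps>0$ we have $2^{\Omega(n^{14/9})}\le g(n)\le 2^{O(n^{14/9+\eps})}$.
\end{thm}

The other two classes have two further growth rates. Below, $\alpha$ is the inverse Ackermann function.

\begin{thm}\label{thm:Y}
$2^{\Omega(n^{4/3})}\le y(n)\le 2^{O(n^{4/3}\log^2 n)}$.
\end{thm}

\begin{thm}\label{thm:convex}
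$\Omega(n\log n)\le \log c(n)\le n\log n\cdot 2^{\alpha(n)^{O(1)}}$.
\end{thm}

These bounds also settle several of the containment relations asked about in \cite{GC}.

\begin{cor}
Almost no total 3-order realizable by good covers is realizable by Y-shapes, by convex sets or by points. Almost no total 3-order realizable by Y-shapes is realizable by convex sets or by points. Almost no CC system is realizable by a good cover.
\end{cor}

The exponent in Theorem \ref{thm:main} can be explained as follows. A tangency of two trees acts like a marked point, because the orientation records on which side of it a third tree passes. There can be about $n^{4/3}$ tangencies. With these, $n$ further curves can have $(n\cdot n^{4/3})^{2/3}=n^{14/9}$ incidences, and each incidence can be resolved in two ways. For the upper bound we show that both steps are essentially optimal. The first step is the following theorem; see Section \ref{sec:prelim} for the definitions.

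\begin{thm}\label{thm:tang}
For every $\eps>0$, a family of $n$ topological trees, in which any two have at most one common point and no three have a common point, has $O(n^{4/3+\eps})$ tangencies.
\end{thm}

Even for curves, the best bounds that we know of in the literature are $O(n^{5/3})$ in general and $O(n^{3/2})$ for pairwise intersecting curves, due to Ackerman and Keszegh \cite{AK}, who improved on Keszegh and P\'alv\"olgyi \cite{KP}. For $x$-monotone curves, Pach and Sharir \cite{PS} determined the exponent to be $4/3$. Like them, we cut the plane into regions and distinguish long and short pieces. The main additional difficulty is that a tree can have any number of leaves. For the second step we give a short encoding of the total turning of the curves between their crossings.

\smallskip
Section \ref{sec:prelim} fixes notation and proves a separator lemma. Section \ref{sec:lower} contains the constructions. We prove Theorem \ref{thm:tang} in Section \ref{sec:tang}, describe the encoding in Section \ref{sec:angles}, and combine them in Section \ref{sec:proof}. Convex sets are treated in Section \ref{sec:convex}, and Section \ref{sec:open} lists some questions.

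\section{Topological trees and divisions of the sphere}\label{sec:prelim}

A \emph{topological tree}, or just a tree, is a finite tree embedded in the plane. Its points of degree one are \emph{leaves}, and those of degree at least three are \emph{branching points}. A finite family of trees is \emph{simple} if any two members have at most one common point and no three have a common point. The union of a simple family is a finite plane graph, so we may take all curves to be polygonal or piecewise smooth. We often add a point $\infty$ to the plane to get a sphere. Logarithms are binary, and $[k]=\{1,\dots,k\}$.

A common point of two trees is a \emph{tangency} if the branches of each tree are consecutive in the cyclic order around it. This includes the case when the point is a leaf of one of them. A \emph{contact} is a common point that is a leaf of both trees.

By \cite[Section~2]{GC}, a total 3-order is realizable by a good cover if and only if it is realizable by a simple family of pairwise intersecting trees. In such a family $A\cup B\cup C$ contains a unique Jordan curve, and $\ori(ABC)=1$ if and only if this curve, traversed through $A$, $B$, $C$ in this order, is counterclockwise.

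In a \emph{drawing} of a multigraph without isolated vertices, the edges are simple arcs that pass through no vertex and meet, apart from their ends, only in finitely many transversal crossings of two edges. Given positive \emph{costs} $\omega$ on the edges, let
\[
\Xi=\sum_{\text{crossings of }e,f}\omega(e)\omega(f)+\sum_{\text{vertices }v}\Big(\sum_{e\ni v}\omega(e)\Big)^2 .
\]
The next lemma is a variant of Frederickson's $r$-divisions \cite{Fred}. The treatment of vertices of large degree follows \cite{PT}.

\begin{lem}\label{lem:div}
Let $r\ge2$. Suppose that the vertices of a drawing have non-negative masses, each less than $1/(3r)$, with sum at most $1$. Then the sphere can be divided into $O(r)$ regions with disjoint interiors, each containing mass at most $1/r$, such that the following hold.
\begin{enumerate}
\item[(a)] Each region is the intersection of $O(\log r)$ closed topological discs whose boundaries are in general position.
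\item[(b)] The boundaries of the regions avoid the vertices and the crossings, and meet the edges transversally. The sum of the costs of the edges over all these \emph{cut points} is $O(\sqrt{r\Xi})$.
\end{enumerate}
\end{lem}

\begin{proof}
First let $\omega\equiv1$, and suppose that the total mass exceeds $1/r$. Draw $d$ small concentric circles around each vertex of degree $d$, and turn all crossings into vertices of mass zero. This gives a plane graph of size $O(\Xi)$. By the separator theorem of Alon, Seymour and Thomas \cite{AST}, some simple closed curve meets this graph only in vertices, $O(\sqrt\Xi)$ of them, and has at most two thirds of the mass strictly on each side. If the curve passes through an original vertex, then it meets all the circles around it, as otherwise the rest of the mass would be on one side. So we can push it off all vertices and get a curve that crosses the edges $O(\sqrt\Xi)$ times. As each vertex has less than a third of the mass, we can keep at most two thirds on both sides.

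Repeat this in every region of mass more than $1/r$, using only the vertices and crossings in the region and the portions of edges that join them inside it. The other portions in the region are pendant or isolated arcs, and the new curve can be routed around them. The depth of the recursion is $O(\log r)$. For $j\ge0$, the regions with mass in $((3/2)^j/r,(3/2)^{j+1}/r]$ have disjoint interiors, and there are at most $(2/3)^jr$ of them. By Cauchy--Schwarz, splitting them creates $O(\sqrt{(2/3)^jr\Xi})$ cut points. Now sum over $j$.

For general costs, scale them to be at least $1$ and replace each edge $e$ by $\lceil\omega(e)\rceil$ nearby parallel copies. Apply the first case, and keep the copy of each edge that has the fewest cut points. The resulting drawing is isotopic to the original one.
\end{proof}

\section{Wires and broken posts}\label{sec:lower}

Our constructions start from the grids of Erd\H os and of Elekes with many point--line incidences, see \cite[Chapter~4]{Mat}. Incidences were turned into tangencies by Pach and Sharir \cite{PS}, and into independent binary choices by Fox, Pach and Suk \cite{FPS}. We need to do both, and to make all pairs intersect.

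Fix a large axis-parallel rectangle $Q$. A \emph{wire} is the graph of a piecewise linear function running in $Q$ from the left side to the right side. A \emph{broken post} is a pair of disjoint arcs in $Q$, a lower one starting on the bottom side and an upper one starting on the top side.

\begin{lem}\label{lem:close}
Suppose that any two wires are disjoint or meet in a single crossing, and that every wire meets every broken post exactly once. Suppose also that the posts are pairwise disjoint, and come in the same order on the top and on the bottom side. Then we can extend the wires to curves and the posts to Y-shapes, outside $Q$, so that any two of the resulting trees meet exactly once and all new intersections are crossings.
\end{lem}

\begin{proof}
Continue the wires to the right of $Q$, swapping neighbors that have not crossed yet, until their initial order is reversed. Join the two arcs of each post by an arc going around the left side of $Q$. These arcs can be chosen nested and disjoint. From each of them start a horizontal branch to the left that crosses all the arcs outside it.
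\end{proof}

We will \emph{push} concurrent lines off their common point $z$ by adding to each of them a small positive or negative multiple of the same piecewise linear bump function supported near $z$. Each line then passes above or below $z$, as we choose, and the lines still cross pairwise once. Accidental triple crossings are always removed by a small perturbation. It is enough to treat special values of $n$, since we can add horizontal wires.

\begin{prop}\label{prop:lowerY}
$y(n)\ge 2^{\Omega(n^{4/3})}$.
\end{prop}

\begin{proof}
The lines $y=\sigma x+\tau$ with $\sigma\in[k]$ and $\tau\in[k^2]$ have $k^4$ incidences with the points of $[k]\times[2k^2]$. Shear slightly, so that the points have distinct $x$-coordinates. Add a steeply decreasing line $a_0$ that passes below all the points and crosses all the other lines to the left of all the points. Push each line off each of its points, in any of the $2^{k^4}$ ways. For each point $z$ let $b_z$ be the vertical line through $z$ with a tiny gap at $z$, and apply Lemma \ref{lem:close}. We get $3k^3+1$ Y-shapes.

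If a wire $a\ne a_0$ passes below $z$, then the Jordan curve of $b_z,a,a_0$ goes up along $b_z$, to the left along $a$, and back along $a_0$. So $\ori(b_z,a,a_0)=1$. If $a$ passes above $z$, then the curve goes down along $b_z$ and around the left side of $Q$, so $\ori(b_z,a,a_0)=-1$. Hence all choices give different 3-orders.
\end{proof}

\begin{prop}\label{prop:lower}
$g(n)\ge 2^{\Omega(n^{14/9})}$.
\end{prop}

\begin{proof}
Let $k=\ell^3$, and let $\eta>0$ be sufficiently small. For $i\in[k]$ put $x_i=(k+2)i$, and call $[x_i,x_i+k+1]$ the $i$th \emph{column}.

For $\sigma\in[k]$ and each integer $|\tau|<k^2$ take a \emph{red} wire, given over the $i$th column by
\[
y=\sigma i+\tau+\eta\,|x-(x_i+k+1-\sigma)| .
\]
It is linear between consecutive columns, and horizontal before the first and after the last one. Red wires with the same $\sigma$ are disjoint. For $\sigma>\sigma'$, the integer $(\sigma-\sigma')i+\tau-\tau'$ is strictly increasing in $i$. Over a column where it is non-zero, it gives the sign of the difference of the two wires. Over a column where it is zero, this difference goes from negative to positive and vanishes once. So two red wires are disjoint or meet in a single crossing.

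The \emph{green} wires are the lines $px+qy=h$, where $p,q\in[\ell]$ are coprime and $h\in[5\ell k^2]$. Their slopes are at most $-1/\ell$, while red slopes are at least $-\eta$. Thus each green wire crosses each red wire once.

Fix irrational numbers $1>\xi_1>\dots>\xi_{k^2}>0$, independent of $\eta$. For $i\in[k]$ and $j\in[k^2]$ define a broken post $b_{ij}$ as follows. Its lower arc goes vertically up to $(x_i+\xi_j,j)$, and then horizontally to $(x_i+k+\xi_j,j)$. Its upper arc goes vertically up from $(x_i+k+\xi_j,\,j+\eta(k+1))$. The posts are pairwise disjoint, and have the same order at the top and at the bottom. With its gap filled in, $b_{ij}$ is an increasing staircase. No green wire meets the gap, as $\xi_j$ is irrational and $\eta$ is small, so each green wire crosses $b_{ij}$ exactly once. A red wire crosses the lower arc if $\sigma i+\tau<j$, and the upper arc if $\sigma i+\tau>j$. If $\sigma i+\tau=j$, then it touches the lower arc at the lattice point $(x_i+k+1-\sigma,\,j)$ and leaves through the gap. Hence Lemma \ref{lem:close} applies, and gives at most $8k^3$ trees.

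There is one tangency for each triple $(i,j,\sigma)$, so there are $k^4$ of them. They lie in $[4k^2]\times[k^2]$, so each lies on one green wire for every coprime pair $(p,q)$. There are at least $\ell^2/2$ such pairs. Push the green wires off the tangencies, in any of at least $2^{\ell^2k^4/2}$ ways. Let $z$ be the tangency of a red wire $a$ and a post $b$, and let $f$ be a green wire that was pushed off $z$. The three curves bound a small triangle next to $z$. We have $\ori(b,f,a)=1$ if $f$ passes above $z$, and $\ori(b,f,a)=-1$ if it passes below $z$. So all choices give different 3-orders, and $\ell^2k^4=(k^3)^{14/9}$.
\end{proof}

This construction also shows that the exponent $4/3$ in Theorem \ref{thm:tang} is optimal, already for pairwise intersecting trees with at most three leaves.

\section{Tangencies among trees that meet at most once}\label{sec:tang}

The first lemma adapts an argument from \cite[Section~5]{GC}, which builds on \cite{KP}.

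\begin{lem}\label{lem:walls}
Let $W_1,\dots,W_4$ be pairwise disjoint trees or points. Consider a simple family in which every member has exactly four leaves, one on each $W_i$, and is otherwise disjoint from the $W_i$. If no two members share a leaf, then the family has $O(1)$ members.
\end{lem}

\begin{proof}
Contract each $W_i$ to a point $w_i$. A large family has six members that are isomorphic as plane trees with labeled leaves, including the rotations at the branching points. They have at most $12$ branching points and form $15$ pairs. So two of them, $A$ and $A'$, do not meet at a branching point of either.

Suppose that $A$ and $A'$ are disjoint apart from the $w_i$, or that they meet on a pendant edge of one of them, say the one leading to $w_4$. Delete the edge leading to $w_4$ from both. We get a plane $K_{2,3}$ with the same rotation at its two vertices of degree three, which is impossible.

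Otherwise both trees have two branching points, and they meet inside their middle edges. We may assume that these edges separate $w_1,w_2$ from $w_3,w_4$. The two paths from $w_1$ to $w_2$ form a Jordan curve. As the rotations agree, the middle edges leave this curve on opposite sides, and they do not return to it. So they cannot meet.
\end{proof}

We want to use this when the $W_i$ themselves belong to a simple family. Some care is needed, since two trees can meet at a point that has large degree in both. Consider a simple family of at most $N$ trees, and root each tree at a point that lies on no other tree. For every non-leaf point $z$ of a tree $W$, look at the components of $W\setminus\{z\}$ not containing the root. Call one with the most intersection points \emph{heavy}, and the others \emph{light}. We say that $W'$ \emph{obstructs} $(A,W)$ if $W\cap W'=\{z\}$ and $A$ meets $W$ in a light component of $W\setminus\{z\}$. On the way from the root to $A\cap W$, entering a light component at least halves the number of intersection points ahead. So at most $\log N$ trees obstruct any given pair.

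\begin{lem}\label{lem:four}
Let $W_1,\dots,W_4$ be distinct members of a simple family. There are $O(1)$ other members $A$ such that $A$ meets every $W_i$, these four points are the leaves of a subtree of $A$, and $W_j$ does not obstruct $(A,W_i)$ for any $i<j$.
\end{lem}

\begin{proof}
Delete from $W_i$ its at most three points that lie on some $W_j$ with $j>i$. The four remaining sets are pairwise disjoint. The point $A\cap W_i$ lies either in the component of the root, or in the component that starts at a deleted point in the heavy direction. For each of the at most $4^4$ choices of these components, apply Lemma \ref{lem:walls} to suitable compact subtrees of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tang}]
At each tangency we can pull the two trees apart and join them by two short new branches, which turns the tangency into a contact. We can color the trees red and blue so that at least half of the contacts join different colors. From now on only these are called contacts.

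For real $m,n\ge1$, let $T(m,n)$ be the largest number of contacts in a simple family of at most $m$ red and at most $n$ blue trees. Call $(m,n)$ \emph{balanced} if $m\le n^2$ and $n\le m^2$. Fix $2/3<\beta<1$. It is enough to find a $K$ such that
\begin{equation}\label{eq:ind}
T(m,n)\le K(mn)^\beta\qquad\text{for all balanced }(m,n).
\end{equation}
We show that if $mn$ exceeds a threshold depending only on $\beta$, then for any $K\ge1$ the bound for $(m,n)$ follows from the bound for the balanced pairs with product at most $mn/2$. As $T(m,n)\le mn$, we can then take $K$ to be the threshold.

Suppose that $(m,n)$ is balanced and that a family has $T>K(mn)^\beta$ contacts. We use large constants $r,t,q$ and a small constant $\delta\le r^{-2}$. They are chosen in this order and depend only on $\beta$. The notation $o(\cdot)$ refers to $mn\to\infty$. Put $N=m+n\le2(mn)^{2/3}$, so that $N\log N=o(T)$.

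Give a tree $A$ with $d(A)$ contacts the \emph{weight} $w(A)=1/m+d(A)/T$ if it is red, and $w(A)=1/n+d(A)/T$ if it is blue. The total weight is between $2$ and $4$, and the largest weight $w_{\max}$ satisfies $w_{\max}\log N=o(1)$. A set of trees of weight $x$ has at most $xm$ red members, at most $xn$ blue members, and at most $xT$ contacts. A \emph{random tree} is chosen with probability proportional to its weight.

\medskip\noindent\emph{Step 1: Cores.}
The \emph{load} of a subset of a tree $A$ is the total weight of the other trees that meet it. View $A$ as a graph in which all intersection points are vertices, and subdivide each edge. The \emph{core} of $A$ is a minimal non-empty connected subgraph such that every component of its complement in $A$ has load less than $\delta$. These components are the \emph{hairs} of $A$.

If the core has an edge, then a leaf of the core together with the hairs attached to it is called an \emph{end} of $A$. By minimality every end has load at least $\delta>w_{\max}$. In particular, the core contains no leaf of $A$. If the core is a single vertex, we may also assume that it is not a leaf of $A$, by moving it to the neighbor.

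Suppose that $A$ has at least four ends, and fix four of them. Independent random trees $S_1,\dots,S_4$ meet these ends, respectively, with probability at least $(\delta/4)^4$. In that case the four intersection points are the leaves of a subtree of $A$. The probability that some $S_j$ obstructs some $(A,S_i)$ is $O(w_{\max}\log N)=o(1)$. Taking expectations in Lemma \ref{lem:four}, we see that there are only $O_\delta(1)$ such trees $A$. We discard their $O_\delta(N)=o(T)$ contacts and ignore their cores. Every other core has at most three leaves.

\medskip\noindent\emph{Step 2: Unbalanced subfamilies.}
A contact of $A$ is \emph{inner for $A$} if the core of $A$ has an edge and the contact lies in no end of $A$.

\begin{claim}\label{claim:unbal}
Let $E$ be a set of contacts between $m'$ trees of one color and $n'$ trees of the other color, all of them inner for the trees of the first color. Then $|E|=O_\delta(m'\log N+n'^2)$.
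\end{claim}

\begin{proof}
Fix two ends in each tree $A$ of the first color that has a contact in $E$, and take independent random trees $S_1,S_2$. Call $A$ \emph{caught} if $S_1$ and $S_2$ meet its first and second end, respectively, and $S_2$ does not obstruct $(A,S_1)$. This has probability at least $\delta^2/32$. Fix $S_1,S_2$ so that at least $\delta^2|E|/32$ contacts of $E$ are on caught trees.

For each caught $A$, set aside its at most $2\log N$ contacts with trees that obstruct $(A,S_1)$ or $(A,S_2)$. While more than $\log N+1$ of its contacts in $E$ remain, remove two of them, with trees $B$ and $B'$ such that $B'$ does not obstruct $(A,B)$. These contacts are leaves of $A$ outside its ends, so $A$ satisfies the conditions of Lemma \ref{lem:four} for $S_1,S_2,B,B'$. Hence each pair $(B,B')$ is used $O(1)$ times altogether.
\end{proof}

Let $0<x\le1/2$ be a constant. If every contact in $E$ is inner for both of its trees, and the trees involved have total weight at most $x$, then
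\begin{equation}\label{eq:small}
|E|\le x^{2\beta}T+o(T).
\end{equation}
This follows from \eqref{eq:ind} if $(xm,xn)$ is balanced, and from Claim \ref{claim:unbal} otherwise.

\medskip\noindent\emph{Step 3: A drawing of cores and links.}
The \emph{special points} of a core are its leaves and its branching point, or its only point. There are at most four of them. The \emph{link} of a contact of $A$ and $B$ is the path through the contact from the core of $A$ to the core of $B$. These two cores are disjoint. A link meets trees of total weight at most $2\delta+4w_{\max}\le3\delta$, including $A$ and $B$. Thus it meets at most $3\delta T$ links.

We move the cores and the links into general position inside a thin neighborhood of their union. The links in a hair are drawn side by side, without crossing. A link ending at a special point keeps this endpoint, and the other links get distinct endpoints on the core. In a small disc around a common point of two trees we use straight segments. If two cores enter such a disc, we retract a leaf close to the boundary of the disc, and we put a branching point on the side of a passing core that contains at least two of its three branches. As a result, we have the following.
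\begin{itemize}
\item Two objects (cores or links) cross $O(1)$ times, and only if they met before.
\item Two cores cross at most once, unless they had a common branching point. Such a pair of cores is called \emph{exceptional}, and each core is in at most one exceptional pair.
\end{itemize}
Whenever we apply Lemma \ref{lem:div}, a link that ends at a non-special point is prolonged slightly across the core, to a new vertex of degree one.

Consider the drawing whose edges are the links, with cost $r/T$, and the paths between consecutive special points of the core of each $A$, with cost $w(A)$. The crossings of two cores contribute $O(1)$ to $\Xi$, those of a link and a core contribute $O(r\delta)$, and those of two links contribute $O(r^2\delta)$. The vertices contribute $O(r^2w_{\max}+r^2/T)$. So $\Xi=O(1)$.

Give each special point of $A$ the mass $w(A)/16$, and apply Lemma \ref{lem:div}. We discard the $O(T/\sqrt r)$ contacts whose links are cut. A \emph{piece} is a component of the intersection of a core with a region, and it has the weight of its tree. It is \emph{short} if it contains a special point, and \emph{long} otherwise. A long piece is an arc between two cut points, so the long pieces have total weight $O(\sqrt r)$. The trees with a short piece in a given region have total weight at most $16/r$. Every remaining link joins two pieces of the same region. If it ends on a long piece of $A$, then its contact is inner for $A$.

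\medskip\noindent\emph{Step 4: Links that end on a short piece.}
For a region $R$ whose long pieces have total weight $\mu_R$, let $x_R=\min\{1,\mu_R+4/\sqrt r\}$. Then $\sum_Rx_R=O(\sqrt r)$. The links from long red pieces to short blue pieces of $R$ involve at most $m'=x_Rm$ red trees and at most $n'=16n/r$ blue trees. Here $n'\le m'^2$. If also $m'\le n'^2$, then there are at most $(16x_R/r)^\beta T$ such links by \eqref{eq:ind}. Otherwise there are $o(T)$ of them by Claim \ref{claim:unbal}. The same holds with the colors exchanged.

For the links between two short pieces of $R$, assume by symmetry that $m\ge n$. Applying \eqref{eq:ind} to the balanced pair $(16m/r,4n/\sqrt r)$ bounds their number by $O(r^{-3\beta/2})T$. Summing over the $O(r)$ regions and using concavity, this step accounts for $O(r^{1-3\beta/2})T+o(T)$ contacts.

\medskip\noindent\emph{Step 5: Links between long pieces.}
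Fix a region $R$. We show that it contains at most $T/r^2+o(T)$ such links.

The boundaries of the discs defining $R$ form a plane graph with degrees at most four and $O(\log r)$ components. This graph avoids the links in $R$, and meets the long pieces of $R$ exactly in their endpoints. Give each endpoint the weight of its piece. Since the degrees are bounded and $w_{\max}=o(1)$, by deleting small open arcs we can split the graph into $O_r(t)$ disjoint trees that contain all the endpoints and have weight at most $1/t$ each. We call them \emph{walls}. By \eqref{eq:small}, the number of links whose two pieces end on a common wall is $O_r(t^{1-2\beta})T+o(T)$. Choose $t$ so that the first term is at most $T/(3r^2)$.

Direct the long pieces arbitrarily. Sort the other links by the walls $W_1,W_2$ where their red piece starts and ends, and the walls $W_3,W_4$ where their blue piece does so. We may have $W_1=W_2$ or $W_3=W_4$, but $W_1\cup W_2$ and $W_3\cup W_4$ are disjoint. Fix these walls. Two red pieces $a,a_0$ from $W_1$ to $W_2$ can be joined into a closed curve inside these walls, and similarly for two blue pieces $b,b_0$ from $W_3$ to $W_4$. Two closed curves cross an even number of times, so the numbers of crossings satisfy
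\[
\crs(a,b)\equiv\crs(a,b_0)+\big(\crs(a_0,b)+\crs(a_0,b_0)\big)\pmod2 .
\]
Fix $a_0$ and $b_0$. If a link joins $a$ and $b$, then $\crs(a,b)=0$, so the two terms on the right have the same parity. Split the links into two \emph{groups} by this parity. Altogether there are $O_r(t^4)$ groups.

Fix a group, and keep only its links and the pieces that they join. Now every red piece crosses every blue piece an even number of times. Hence they are disjoint, unless their cores form an exceptional pair.

Next we get rid of most crossings between pieces of the same color. Let $\lambda,\lambda'$ be links from a red piece $a$ to blue pieces $b,b'$. Let $\gamma(\lambda,\lambda')$ be the closed curve that follows $\lambda$, then $b$ to its start, then $W_3$, then $b'$, then $\lambda'$, and returns along $a$. It avoids $W_1\cup W_2$, so all generic paths from $W_1$ to $W_2$ cross it with the same parity. Modulo $2$ we have $\gamma(\lambda,\lambda'')=\gamma(\lambda,\lambda')+\gamma(\lambda',\lambda'')$. Thus the links at $a$ fall into at most two classes, such that this parity is even for any two links of the same class. The \emph{span} of a class is the part of $a$ between its first link $\lambda$ and its last link $\lambda'$, slightly prolonged.

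Any other red piece is a path from $W_1$ to $W_2$. So if it crosses the span exactly once, then it also crosses $\lambda$, $\lambda'$, $b$ or $b'$. The pieces crossing $\lambda$ or $\lambda'$ have total weight $O(\delta)$. All other crossings of the span with pieces are due to an exceptional pair involving the core of $a$, $b$ or $b'$. Hence the crossings on a span, each counted with the weight of the other piece, add up to $O(\delta+w_{\max})=O(\delta)$. Define the blue spans in the same way.

Consider the drawing formed by the spans, each with the weight of its tree as its cost, and by the links of the group, with cost $1/T$. The spans have total weight $O(\sqrt r)$, so this drawing has $\Xi=O_r(\delta)$. Give each endpoint of a span the weight of the span divided by a suitable $O(\sqrt r)$ as its mass, and apply Lemma \ref{lem:div} with $q$ in place of $r$. A span of $A$ has at most $w(A)T$ links, so only $O_r(\sqrt{q\delta})T$ links are cut or end on a cut span. Every other link lies, with both of its spans, in one of the $O(q)$ new regions. The spans contained in such a region have weight $O_r(1/q)$. By \eqref{eq:small}, the number of links in the group is at most
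\[
O_r\big(q^{1-2\beta}+\sqrt{q\delta}\big)T+o(T).
\]
Choose $q$ and then $\delta$ so that the sum over all groups is at most $2T/(3r^2)+o(T)$. This completes Step 5.

\medskip
Adding up all the steps gives $T\le O(r^{-1/2}+r^{1-3\beta/2}+r^{-1})T+o(T)$, where the constant in the $O(\cdot)$ is absolute. As $\beta>2/3$, this is a contradiction if $r$ is large enough.
\end{proof}

\section{Angles in a family of pseudo-segments}\label{sec:angles}

An \emph{angle function} of a directed smooth arc $f$ is a continuous function $\theta_f\colon f\to\mathbb R$ giving the direction of its tangent. If $f$ and $f'$ meet at $x$, put $\angle(f,f')=\theta_{f'}(x)-\theta_f(x)$. Suppose that a Jordan curve consists of subarcs of $f_1,\dots,f_k$, each traversed in either direction, and that it turns from $f_i$ to $f_{i+1}$ by the exterior angle $\varphi_i\in(-\pi,\pi)$, where $f_{k+1}=f_1$. By the theorem of turning tangents,
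\begin{equation}\label{eq:turn}
\sum_{i=1}^k\big(\varphi_i-\angle(f_i,f_{i+1})\big)=\pm2\pi,
\end{equation}
with the plus sign exactly if the curve is counterclockwise.

By \emph{pseudo-segments} we mean labeled, directed, smooth simple arcs with angle functions, such that no three have a common point and any two are disjoint or meet in a single crossing at a right angle. Their \emph{angle table} lists the crossing pairs $f,f'$, each with the value $\angle(f,f')$ modulo $8\pi$. This value is an odd multiple of $\pi/2$.

\begin{prop}\label{prop:table}
For $2\le e\le X$, the families of $e$ pseudo-segments with at most $X$ crossings have $2^{O(e^{2/3}X^{1/3}\log^2X)}$ different angle tables.
\end{prop}

For comparison, Kyn\v{c}l \cite{Kyncl} bounded the number of intersection graphs of $e$ pseudo-segments by $2^{O(e^{3/2}\log e)}$. Bounds on shatter functions, which we use below, were applied to such counting problems by Fox, Pach and Suk \cite{FPS}.

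We start with the situation in a disc. Let $D$ be a closed disc on the sphere, bounded by a smooth curve $\Gamma$ in the plane. A \emph{chord} is an arc in $D$ that meets $\Gamma$ exactly in its two endpoints, at right angles.

\begin{lem}\label{lem:disc}
Consider at most $L$ pseudo-segments in $D$, consisting of $N$ chords and a set $F$ of $s$ further arcs. The entries of the angle table that involve a chord can be encoded with $O((N+s^2)\log L)$ bits.
\end{lem}

\begin{proof}
Direct $\Gamma$ with $D$ on its left, cut it at a base point, and give it an angle function. Record the order of the starts and ends of the chords along $\Gamma$, and the values $\angle(\Gamma,a)$ modulo $8\pi$ at both endpoints of each chord $a$. If $\infty\in D$, record also on which side of each chord it lies. The order tells us which chords cross. Two crossing chords cut $D$ into four quadrants, and from the record we can find one that contains neither $\infty$ nor the base point. It is a bounded triangle with three right angles, so \eqref{eq:turn} gives the entry of the two chords.

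Let $Z$ consist of the endpoints of the arcs of $F$, and of $\infty$ if it is in $D$. Call two chords \emph{equivalent} if they have the same points of $Z$ on their left. Przytycki \cite{Prz} proved that on a punctured oriented surface with Euler characteristic $\chi<0$, essential simple arcs that pairwise meet at most once belong to at most $2|\chi|(|\chi|+1)$ homotopy classes. Push the points of $Z$ on $\Gamma$ slightly inwards, make the points of $Z$ punctures, and collapse $\Gamma$ to one more puncture. The homotopy class of a chord determines how it splits $Z$, so there are $O(s^2)$ equivalence classes.

Equivalent chords $a,a'$ cross the same arcs $f\in F$, namely those whose endpoints they separate. We claim that $\angle(a,f)-\angle(a',f)$ is the same for all these $f$. One endpoint of $f$ is to the left of both chords, and the other is to the right of both. So the part of $f$ between the two crossings lies in the set $U$ of points that are to the left of exactly one of $a$ and $a'$. Note that $\infty\notin U$.

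If $a$ and $a'$ cross, then $U$ consists of two opposite quadrants, and $f$ cuts off a bounded triangle with three right angles from one of them. The counterclockwise order of the sides $a,f,a'$ is the same in both quadrants. If $a$ and $a'$ are disjoint, then $U$ is the strip between them. In this case $a$, $f$, $a'$ and the arc of $\Gamma$ between the starts of $a$ and $a'$ enclose a bounded quadrilateral with four right angles. In both cases the claim follows from \eqref{eq:turn}.

Choose a representative in each class. For each chord, record its representative and the above difference modulo $8\pi$. This takes $O(N\log L)$ bits, and only the entries between the $O(s^2)$ representatives and $F$ remain. Split $F$ into two halves and treat both recursively, stopping at single arcs. The $j$th level of the recursion takes $O(2^j(s/2^j)^2\log L)$ bits, and these add up to $O(s^2\log L)$.
\end{proof}

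\begin{proof}[Proof of Proposition \ref{prop:table}]
We may assume that $e\ge8$ and $X\le e^2$. Apply Lemma \ref{lem:div} with unit costs, with mass $1/(2e)$ on each endpoint, and with $r=e^{4/3}X^{-1/3}/2$. Each component $\Delta$ of a region is a sphere with at most $h=O(\log X)$ holes. We may assume that its boundary curves are smooth and orthogonal to the arcs. Suppose that $\Delta$ contains $s_\Delta$ endpoints and $N_\Delta$ pieces of arcs. Then
\[
\sum_\Delta N_\Delta=O(\sqrt{rX}+e)=O(e^{2/3}X^{1/3})
\qquad\text{and}\qquad
\sum_\Delta s_\Delta^2\le\frac{4e^2}{r}=O(e^{2/3}X^{1/3}).
\]
So it is enough to encode the crossings in $\Delta$ with $O(h(N_\Delta+s_\Delta^2)\log X)$ bits. The pieces inherit the angle functions of their arcs, and we record the arc of each piece that we use.

While some piece joins two different boundary curves of $\Delta$, record the entries of its at most $N_\Delta$ crossings, and remove a thin strip around it from $\Delta$. This merges two boundary curves and creates at most $N_\Delta$ new pieces. After fewer than $h$ such steps there are at most $hN_\Delta$ pieces. At most $s_\Delta$ of them contain an endpoint of an arc. Let $F$ be the set of these, and record the entries among them directly.

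Every other piece has both ends on the same boundary curve $\Gamma$. It is a chord of the disc that is bounded by $\Gamma$ and contains $\Delta$. Chords of two different boundary curves are disjoint, since they cross an even number of times and at most once. We finish by applying Lemma \ref{lem:disc} for each $\Gamma$ to its chords and $F$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:Y}}\label{sec:proof}

Call the leaves, the branching points and the tangencies of a simple family its \emph{vertices}. They cut the trees into \emph{edges}, and every intersection point that is not a vertex is a crossing of two edges.

\begin{prop}\label{prop:count}
For $n\le e\le n^2$, simple families of $n$ pairwise intersecting trees with at most $e$ edges realize $2^{O((en)^{2/3}\log^2n)}$ different 3-orders.
\end{prop}

\begin{proof}
After an orientation-preserving homeomorphism of the plane, the edges are smooth, they cross at right angles, and they leave every vertex of degree $d$ in the directions $2\pi j/d$, $j\in[d]$. Label the vertices and the edges, direct the edges, and choose angle functions. For each edge record its tree, its two vertices, and the values of its angle function at them modulo $8\pi$. This takes $O(e\log n)$ bits. Record also the angle table of the slightly shortened edges. They have fewer than $n^2$ crossings, so by Proposition \ref{prop:table} this takes $O((en)^{2/3}\log^2n)$ bits.

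We claim that the record determines $\ori(ABC)$. Each of the three intersection points is a known vertex, or the crossing of two known edges. Hence we know the cyclic sequence of the edges used by the Jordan curve of $A,B,C$. In \eqref{eq:turn} we know all the terms $\angle(f_i,f_{i+1})$ modulo $8\pi$, and all the exterior angles at vertices. Only the at most three exterior angles at crossings are missing, and each is $\pm\pi/2$. So the sum of the known terms lies in $[\pi/2,7\pi/2]$ if $\ori(ABC)=1$, and in $[-7\pi/2,-\pi/2]$ otherwise. These intervals are disjoint modulo $8\pi$.
\end{proof}

The lower bounds in Theorems \ref{thm:main} and \ref{thm:Y} are Propositions \ref{prop:lower} and \ref{prop:lowerY}. A family of $n$ Y-shapes has $O(n)$ edges, so Proposition \ref{prop:count} gives the upper bound in Theorem \ref{thm:Y}.

Now take a total 3-order realizable by a good cover, and realize it by a simple family of pairwise intersecting trees. Replace each tree by the subtree spanned by its intersection points, which does not change the orientation. Then every leaf is a tangency, and each tree has fewer branching points than leaves. By Theorem \ref{thm:tang} there are $O(n^{4/3+\eps})$ vertices. Each vertex lies on at most two trees, so there are $O(n^{4/3+\eps})$ edges. Since $\frac23(1+\frac43)=\frac{14}9$, Proposition \ref{prop:count} gives the upper bound in Theorem \ref{thm:main}.\qed

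\section{Convex sets}\label{sec:convex}

For a compact convex set $C$ and a unit vector $u$, let $h_C(u)=\max_{x\in C}\langle x,u\rangle$. A point attaining the maximum is a \emph{support point}. We order the unit vectors by their angles in $[0,2\pi)$. Support points of $C$ for increasing directions go around its boundary at most once. So they switch between a closed half-plane and its complement at most twice.

\begin{lem}\label{lem:cycle}
Let $X,Y,Z$ be pairwise intersecting compact convex sets without a common point. There are no directions $u_1<\dots<u_{36}$ at which $\min\{h_X,h_Y,h_Z\}$ is attained by $X,Y,Z,X,Y,Z,\dots$ in turn.
\end{lem}

\begin{proof}
By Helly's theorem on the line, no vertical line meets all three pairwise intersections. By the same theorem, two of these intersections have disjoint projections to the $x$-axis. We may assume that $X\cap Y\subset\{x>\xi\}$ and $Y\cap Z\subset\{x<\xi\}$.

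Suppose that the directions exist, and choose support points of the three sets for them. Together these switch between $\{x\le\xi\}$ and $\{x>\xi\}$ at most six times. So there are six consecutive directions without a switch. Let $X',Y',Z'$ be the convex hulls of the support points for these six directions. Two of them are disjoint: this is clear if they are not all on the same side, and otherwise it follows from the choice of $\xi$. Call these two $P$ and $P'$. At four increasing directions we have alternately $h_P\ge h_{P'}$ and $h_{P'}\ge h_P$. So support points of the convex hull of $P\cup P'$ switch three times between the sides of a line separating $P$ from $P'$, a contradiction.
\end{proof}

We use Klazar's bound \cite{Klazar} on generalized Davenport--Schinzel sequences, see also \cite{Nivasch}. Fix $s$, and take a sequence over $n$ symbols in which any three consecutive terms are distinct. If it has no subsequence $(XYZ)^s$ with distinct $X,Y,Z$, then its length is at most $n2^{\alpha(n)^{O(1)}}$. We also use that for convex sets, $\ori(ABC)$ is the orientation of any three points $x\in B\cap C$, $y\in C\cap A$, $z\in A\cap B$, see \cite{convex}.

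\begin{prop}\label{prop:poly}
Every total 3-order realizable by $n\ge3$ convex sets is realizable by convex polygons and segments with at most $n2^{\alpha(n)^{O(1)}}$ vertices in total.
\end{prop}

\begin{proof}
Choosing a point in each pairwise intersection, and replacing each set by the convex hull of its chosen points, does not change the 3-order. Do this once to make the sets compact. Then do it again, so that the sum of the perimeters is minimal. Now for every vertex $v$ of a set $A$ there is a set $B$ with $A\cap B=\{v\}$. Otherwise we could choose all the points of $A$ different from $v$, which would shrink $A$ and enlarge no set.

As $A$ is not a single point, the relative interiors of $A$ and $B$ are disjoint. So there is a direction $u$ with $h_A(u)=\langle v,u\rangle=-h_B(-u)$. Every set $C$ of the family meets both $A$ and $B$, hence
\[
h_A(u)=\min_Ch_C(u)\qquad\text{and}\qquad h_B(-u)=\min_Ch_C(-u).
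\]
Let $V$ be the total number of vertices, and list one quadruple $(A,B,v,u)$ for each. Order the list by $u$. For equal $u$ the points $v$ lie on a line, and we order them along it. The pairs $(A,B)$ are distinct, so any five quadruples have three different first entries or three different second entries. Split the list into blocks of five, and greedily pick one term from each block of the more frequent kind. This shows that the sequence of first entries or that of second entries has a subsequence of length at least $\lfloor V/5\rfloor/2$ in which any three consecutive terms are distinct.

By Klazar's bound, it remains to show that neither sequence contains $(XYZ)^{144}$. Suppose that one does. Three consecutive rounds $XYZ$ cannot all have the same $u$, as then a point $v$ of the middle round would lie in $X\cap Y\cap Z$ by convexity. So by taking one term from every fourth round we get $(XYZ)^{12}$ with strictly increasing directions. This contradicts Lemma \ref{lem:cycle}, applied to $-X,-Y,-Z$ in the case of the second entries.
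\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
The $(n-1)!$ cyclic orders of the slopes of $n$ lines give different 3-orders \cite{GC}, which proves the lower bound.

For the upper bound, let $V$ be the bound in Proposition \ref{prop:poly}. There are at most $2^V$ choices for the numbers of vertices of the sets. We have $\ori(ABC)=1$ if and only if there is a counterclockwise triple $x\in B\cap C$, $y\in C\cap A$, $z\in A\cap B$. By Carath\'eodory's theorem and quantifier elimination, this is a disjunction of copies of one fixed semialgebraic condition on $18$ vertices. So the 3-order is determined by the signs of $V^{O(1)}$ polynomials of bounded degree in at most $2V$ variables. By Warren's theorem \cite{Warren}, see also \cite[Section~6.2]{Mat}, these have $2^{O(V\log V)}$ sign patterns.
\end{proof}

\section{Open problems}\label{sec:open}

Our upper and lower bounds on the logarithms of the three counting functions differ by lower-order factors.

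\begin{prob}
Is it true that $\log g(n)=\Theta(n^{14/9})$ and $\log c(n)=\Theta(n\log n)$?
\end{prob}

The third branch of the Y-shapes is essential in Lemma \ref{lem:close}. For pairwise crossing curves our results only give the upper bound of Theorem \ref{thm:Y}.

\begin{prob}
Do $n$ curves that pairwise cross exactly once realize only $2^{O(n\log n)}$ total 3-orders?
\end{prob}

If three sets may have a common point, then their orientation is defined to be zero, and the reduction to simple families of trees is no longer available.

\begin{prob}
How many partial 3-orders on $n$ elements are realizable by good covers?
\end{prob}

\begin{thebibliography}{99}

\bibitem{AK} E.~Ackerman and B.~Keszegh. On the maximum number of tangencies among 1-intersecting curves. arXiv:2603.11885, 2026.

\bibitem{convex} P.~\'Agoston, G.~Dam\'asdi, B.~Keszegh and D.~P\'alv\"olgyi. Orientation of convex sets. \emph{Electron. J. Combin.} 31(4), P4.36, 2024.

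\bibitem{GC} P.~\'Agoston, G.~Dam\'asdi, B.~Keszegh and D.~P\'alv\"olgyi. Orientation of good covers. \emph{Discrete Math. Theor. Comput. Sci.} 27(3), 2025. arXiv:2206.01723.

\bibitem{AST} N.~Alon, P.~Seymour and R.~Thomas. Planar separators. \emph{SIAM J. Discrete Math.} 7, 1994.

\bibitem{BFSSS} H.~Bergold, S.~Felsner, M.~Scheucher, F.~Schr\"oder and R.~Steiner. Topological drawings meet classical theorems from convex geometry. \emph{Discrete Comput. Geom.} 70, 2023.

\bibitem{FPS} J.~Fox, J.~Pach and A.~Suk. Enumeration of intersection graphs of $x$-monotone curves. arXiv:2405.20547, 2024.

\bibitem{Fred} G.~N. Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. \emph{SIAM J. Comput.} 16, 1987.

\bibitem{GP} J.~E. Goodman and R.~Pollack. Upper bounds for configurations and polytopes in $\mathbb R^d$. \emph{Discrete Comput. Geom.} 1, 1986.

\bibitem{KP} B.~Keszegh and D.~P\'alv\"olgyi. The number of tangencies between two families of curves. \emph{Combinatorica} 43, 2023.

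\bibitem{Klazar} M.~Klazar. A general upper bound in extremal theory of sequences. \emph{Comment. Math. Univ. Carolin.} 33, 1992.

\bibitem{Knuth} D.~E. Knuth. \emph{Axioms and Hulls}. Lecture Notes in Computer Science 606, Springer, 1992.

\bibitem{Kyncl} J.~Kyn\v{c}l. Improved enumeration of simple topological graphs. \emph{Discrete Comput. Geom.} 50, 2013.

\bibitem{Mat} J.~Matou\v{s}ek. \emph{Lectures on Discrete Geometry}. Springer, 2002.

\bibitem{Nivasch} G.~Nivasch. Improved bounds and new techniques for Davenport--Schinzel sequences and their generalizations. \emph{J. ACM} 57, 2010.

\bibitem{PS} J.~Pach and M.~Sharir. On vertical visibility in arrangements of segments and the queue size in the Bentley--Ottmann line sweeping algorithm. \emph{SIAM J. Comput.} 20, 1991.

\bibitem{PT} J.~Pach and G.~T\'oth. A crossing lemma for multigraphs. \emph{Discrete Comput. Geom.} 63, 2020.

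\bibitem{Prz} P.~Przytycki. Arcs intersecting at most once. \emph{Geom. Funct. Anal.} 25, 2015.

\bibitem{Warren} H.~E. Warren. Lower bounds for approximation by nonlinear manifolds. \emph{Trans. Amer. Math. Soc.} 133, 1968.

\end{thebibliography}

\end{document}
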